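\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,paralist}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\alg}{\mathrm{ALG}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\flow}{\mathrm{FLOW}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hs}{\hat{s}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Speed-Oblivious Online Scheduling:\\ Optimal Ratios up to an Additive Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study total weighted completion time on unrelated machines when jobs arrive online and their speeds are unknown. For the two models of Lindermayr, Megow and Rapp, we determine the optimal deterministic non-clairvoyant competitive ratio up to an additive constant.
(i)~Given speed predictions of distortion $\mu$, it lies between $2\mu+\frac1{40}$ and $\min\{2.64\mu,\,2\mu+1\}$. For exact speeds, this improves the ratio $3$, which was the best deterministic bound even with clairvoyance. It also shows that the single-machine ratio $2$ is impossible on two machines.
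(ii)~On $m$ speed-ordered machines, it lies between $2H_m$ and $2H_m+3$, where $H_m$ is the $m$-th harmonic number, and the lower bound also holds with clairvoyance and randomization. For unit weights and simultaneous arrival, the ratio is exactly $2H_m$.
\end{abstract}

\section{Introduction}

On a heterogeneous processor, the benefit of a fast core differs from job to job, and a scheduler rarely knows it in advance. Lindermayr, Megow and Rapp~\cite{LMR23} introduced \emph{speed-oblivious} scheduling to capture this situation. We ask how much the missing information costs.

Formally, there are a set $J$ of $n$ jobs and a set $I=[m]$ of machines. Job $j$ has a release date $r_j\ge0$, a weight $w_j>0$, a size $p_j>0$, and a speed $s_{ij}>0$ on machine $i$. Time is continuous. A schedule chooses rates $y_{ij}(t)\ge0$ with $\sum_i y_{ij}(t)\le1$ and $\sum_j y_{ij}(t)\le1$. Only the alive jobs $J(t)=\{j: r_j\le t<C_j\}$ receive positive rates. Job $j$ progresses at rate $q_j(t)=\sum_i s_{ij}y_{ij}(t)$, and $C_j$ is the time at which its total progress reaches $p_j$. The goal is to minimize $\sum_j w_jC_j$. We write $\alg$ and $\opt$ for the objective values of an algorithm and of an optimal offline schedule, and $W(t)=\sum_{j\in J(t)}w_j$.

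An online algorithm learns of $j$ and $w_j$ at time $r_j$. It is \emph{clairvoyant} if it also learns $p_j$ then. A speed-oblivious algorithm observes completions, but neither speeds nor progress. It is $\rho$-competitive if $\alg\le\rho\cdot\opt$ on every instance. Machines are \emph{related} if speeds do not depend on the job.

\paragraph{Models and state of the art}
Without side information the competitive ratio is $\Omega(m)$, so two models are proposed in~\cite{LMR23}.
\begin{itemize}
\item \textbf{Speed predictions.} Job $j$ arrives with estimates $\hs_{ij}$. Their distortion is $\mu=\mu_1\mu_2$, where $\mu_1=\max_{i,j}\hs_{ij}/s_{ij}$ and $\mu_2=\max_{i,j}s_{ij}/\hs_{ij}$.
\item \textbf{Speed-ordered machines.} It is known that $s_{1j}\ge\dots\ge s_{mj}$ for every job $j$.
\end{itemize}
For predictions, the main theorem of~\cite{LMR23} gives the ratios $8\mu$ (clairvoyant), $7.216\mu^2$ (clairvoyant, non-preemptive) and $108\mu$ (non-clairvoyant). That paper also proves a lower bound of $\Omega(\min\{\mu,m\})$. For speed-ordered machines and unit weights, it shows that a Round Robin rule has ratio at most $216$ on related machines and $\Theta(\log\min\{n,m\})$ on unrelated machines. It leaves open whether another algorithm can avoid the logarithm.

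The bound $108\mu$ is obtained with Proportional Fairness (PF), first analyzed in this context by Im, Kulkarni and Munagala~\cite{IKM18}. For known speeds, J\"ager, Lindermayr and Megow~\cite{JLM25} lowered its ratio to $4.62$, and to $3$ on related machines with unit weights. Recently, J\"ager, Lindermayr and Zondervan~\cite{JLZ26} proved that on unrelated machines PF is $2$-competitive if all jobs arrive together, and $3$-competitive in general. The best known deterministic \emph{clairvoyant} ratio is also $3$, due to Bienkowski, Kraska and Liu~\cite{BKL21}. The non-clairvoyant lower bound is $2$~\cite{MPT94}. On a single machine it is attained even with release dates~\cite{JSSW23}, which makes $2$ the natural target on unrelated machines.

\subsection{Our Results}

\paragraph{Speed predictions}
We improve all three guarantees of the main theorem of~\cite{LMR23}.

\begin{theorem}\label{thm:upper}
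For total weighted completion time on unrelated machines with speed predictions, there are deterministic online algorithms, not knowing $\mu$, that are
\begin{compactenum}[(i)]
\item non-clairvoyant and $\min\{2.64\mu,\,2\mu+1\}$-competitive, and $2\mu$-competitive if all $r_j=0$;
\item clairvoyant, non-preemptive and $3\mu$-competitive against the non-preemptive optimum, provided that $\mu_1,\mu_2\ge1$.
\end{compactenum}
\end{theorem}

The main new bound is $2.64\mu$. For $\mu=1$ it is, to our knowledge, the first deterministic ratio below $3$ on unrelated machines, with or without clairvoyance. The bounds $2\mu$ and $2\mu+1$ can also be derived from the analyses in~\cite{JLM25,JLZ26} by rescaling, and part~(ii) is a short reduction to~\cite{BKL21}.

Next we show that the coefficient $2$ of $\mu$ is optimal, and that online arrival makes the ratio $2\mu$ unattainable for every $\mu$.

\begin{theorem}\label{thm:lower}
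Let $\mu\ge1$. Consider non-clairvoyant algorithms with speed predictions that know $\mu$, on instances with unit weights.
\begin{compactenum}[(i)]
\item On $m$ machines, every randomized algorithm has a ratio of at least $2\mu\cdot\frac{m}{m+\mu-1}$, even if all $r_j=0$.
\item With release dates, every deterministic algorithm has a ratio of at least $2\mu+\frac1{40}$ once $m$ is large enough. For $\mu=1$, two machines suffice.
\end{compactenum}
\end{theorem}

Thus, over all $m$, the optimal ratio is exactly $2\mu$ for simultaneous arrival, and $2\mu+\Theta(1)$ for deterministic algorithms with online arrival. In particular, unrelated machines are strictly harder than a single machine once jobs arrive over time.

\paragraph{Speed-ordered machines}
We answer the open question of~\cite{LMR23}, including the leading constant, and we allow weights. Let $H_k=\sum_{i=1}^k 1/i$.

\begin{theorem}\label{thm:ordered}
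Consider $m$ speed-ordered machines, and let $k=\min\{n,m\}$.
\begin{compactenum}[(i)]
\item On unrelated machines, every randomized clairvoyant speed-oblivious algorithm has a ratio of at least $2H_m$, even with unit weights and all $r_j=0$. On instances with $n$ jobs, its ratio is at least $2\ln k-O(\log\log k)$.
\item On unrelated machines, a deterministic non-clairvoyant speed-oblivious algorithm is $(2H_k+3)$-competitive. For unit weights it is $(2H_k+1)$-competitive, and $2H_k$-competitive if in addition all $r_j=0$.
\item On related machines with unit weights, the same algorithm is $2.64$-competitive.
\end{compactenum}
\end{theorem}

All non-clairvoyant upper bounds follow from one theorem on approximately fair schedules (Theorem~\ref{thm:fair}). Its proof tests the algorithm's rates at each time against the optimum's rates at earlier times, and averages with a kernel that depends only on the ratio of the two times. The same argument shows that PF is $3$-competitive for general polytope scheduling (Appendix~\ref{app:psp}), improving the ratio $4$ of~\cite{JLZ26}.

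\subsection{Further Related Work}

With both randomization and clairvoyance, the ratio $2.443$ is achievable for known speeds~\cite{BKL21}; we do not improve on this. PF itself has a ratio of at least $2.19$, already on one machine~\cite{JLM25}. A lower bound of $2+10^{-5}$ is proved in~\cite{JLZ26} for graph scheduling with simultaneous arrival. It does not apply to unrelated machines. Unknown speeds also appear in speed-robust scheduling~\cite{BOSW22,BMW26}, where jobs are grouped before the speeds are revealed.

\section{Algorithms with Speed Predictions}

We begin with the lower bounds. The following lemma serves both models. It extends the argument with exponentially distributed sizes from~\cite{MPT94} to hidden speeds.

\begin{lemma}\label{lem:random}
Let $n$ unit-weight jobs be released at time $0$. Independently, each job draws a type $\ell\in[m]$ with probability $\pi_\ell$, and an independent size that is exponentially distributed with mean $1$. Type $\ell$ has the speed vector $v^\ell$. Let $S=\sum_\ell\pi_\ell\sum_i v^\ell_i$. Every deterministic algorithm that sees neither the type nor the size of an unfinished job satisfies
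\[
\E[\alg]\ge\frac{n^2}{2S},\qquad\text{whereas}\qquad
\E[\opt]\le\sum_\ell\frac{n\pi_\ell+n^2\pi_\ell^2/4}{v^\ell_\ell}.
\]
\end{lemma}

\begin{proof}
Let $\bar v=\sum_\ell\pi_\ell v^\ell$. Fix a job $j$ and condition on the data of all other jobs. Let $x_i(t)$ be the time that $j$ would spend on machine $i$ up to time $t$ if it never completed. Under the conditioning, $x(t)$ is deterministic. Put $a(t)=\langle\bar v,x(t)\rangle$. By Jensen's inequality,
\[
\Pr[C_j>t]=\sum_\ell\pi_\ell e^{-\langle v^\ell,x(t)\rangle}\ge e^{-a(t)}.
\]
Therefore
\[
\E[a(\min\{t,C_j\})]=\int_0^t\Pr[C_j>t']\dd a(t')\ge1-e^{-a(t)}\ge\Pr[C_j\le t].
\]
The left side is the expectation of $\sum_i\bar v_i\int_0^t y_{ij}(t')\dd t'$. Summed over all jobs, this quantity is at most $St$. So at most $St$ jobs are complete at time $t$ in expectation, and $\E[\alg]\ge\int_0^\infty(n-St)_+\dd t=n^2/(2S)$.

For the optimum, run the jobs of type $\ell$ on machine $\ell$, shortest first. This costs $1/v^\ell_\ell$ times the sum of their sizes and of their pairwise minima. In expectation there are $n\pi_\ell$ such jobs and at most $n^2\pi_\ell^2/2$ pairs. The minimum of two sizes has mean $1/2$.
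\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(i)]
As in~\cite{LMR23}, we hide a fast machine, but now one for each job. Predict speed $1$ everywhere. Let $\pi_\ell=1/m$, and let type $\ell$ have speed $\mu$ on machine $\ell$ and speed $1$ elsewhere. Then $S=m+\mu-1$ and $\E[\opt]\le(n+n^2/(4m))/\mu$. Apply Yao's principle and let $n\to\infty$.
\end{proof}

\subsection{A Lower Bound for Online Arrival}

The idea behind Theorem~\ref{thm:lower}(ii) is as follows. To stay close to the ratio $2\mu$, the algorithm must let flexible jobs use a machine on which other jobs depend. Later arrivals then turn this into a waste of capacity.

Fix a deterministic algorithm. There are two pools $I_1,I_2$ of $M$ machines each, and up to three classes of jobs.
\begin{compactitem}
\item Class $A$ has $3N$ jobs released at time $0$, with predicted speed $1$ on both pools.
\item Class $B$ has $N$ jobs released at time $0$, with predicted speed $1$ on $I_2$ and $0$ on $I_1$.
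\item Class $D$ has $6N$ jobs with the same predictions as $B$. If it is released at all, then at time $1$.
\end{compactitem}
If speeds must be positive, replace $0$ by $N^{-3}$; the proof is unchanged.

The adversary lets no job complete until a time $T\le14.5\mu$. For $\hs_{ij}=1$, let $x_{ij}$ be the time that $j$ spends on $i$ during $[0,T]$. Let $x_j$ be the sum of these times, and let $X_K=\frac1M\sum_{j\in K}x_j$ for a class $K$. At time $T$ the adversary picks for each job a \emph{home machine} $h(j)$ of predicted speed $1$ and sets
\[
s_{h(j)j}=\mu,\qquad s_{ij}=\hs_{ij}\ \text{ for } i\ne h(j),\qquad p_j=x_j+(\mu-1)x_{h(j)j}+N^{-2}.
\]
For every such choice, the distortion is $\mu$ and all jobs are unfinished at time $T$.

We describe offline schedules by \emph{plans}. A plan cuts each class into at most two blocks. A block that forms a fraction $\varphi$ of class $K$ has weight $\varphi|K|/N$ and length $\varphi X_K$. The plan assigns each block to a pool on which its class has predicted speed $1$, and to a subinterval of $[0,2T]$ of that length. Intervals on the same pool must not overlap, and class $D$ must not start before time $\mu$. The \emph{value} of the plan is the sum over all blocks of weight times midpoint.

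\begin{lemma}\label{lem:plan}
For every plan of value $V$, the home machines can be chosen so that
\[
\mu\cdot\opt/N\le V+O\big((\mu-1)T/M\big)+o(1)\qquad\text{as }N\to\infty\text{ with $M$ and $\mu$ fixed}.
\]
\end{lemma}

\begin{proof}
Multiply all offline times by $\mu$. Then job $j$ takes time $p_j$ on its home machine, and $D$ is released at time $\mu$. The total size of all jobs is bounded independently of $N$. Only $O(\sqrt N)$ jobs have $x_j>N^{-1/2}$. We give them arbitrary home machines and run them last, at a total cost of $O(\sqrt N)$.

Every other job independently joins a block of its class, with probability equal to the block's fraction, and picks a uniformly random home machine in the block's pool. Each machine processes its blocks in the planned order, and the jobs within a block in uniformly random order. It starts a block at the planned time or when the previous block ends, whichever is later.

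Since $\sum_jx_{ij}\le T$, the expected load of a block on machine $i$ is at most
\[
\frac{\varphi}{M}\sum_{j\in K}\big(x_j+(\mu-1)x_{ij}+N^{-2}\big)\le\varphi X_K+\frac{(\mu-1)T}{M}+o(1).
\]
The load is a sum of independent terms of size $O(N^{-1/2})$, so its variance is $O(N^{-1/2})$. Hence its expected excess over the planned length is at most $(\mu-1)T/M+o(1)$. A block is delayed by at most the total excess of the constantly many blocks before it. Within its block, a job waits in expectation for half of the load of the other jobs. So its expected completion time is at most the midpoint of its block plus $O((\mu-1)T/M)+o(1)$. Some outcome is no worse than the expectation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(ii)]
Let $b$ be the time that class $B$ receives on $I_2$ during $[0,1]$, divided by $M$. We omit the error terms of Lemma~\ref{lem:plan}. They are arbitrarily small for large $M$ and $N$, and for $\mu=1$ we may take $M=1$.

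\emph{Case 1: $b\ge0.54$.} The adversary does not release $D$ and sets $T=1$. Then $\alg\ge4N$, $X_B=b$ and $X_A\le2-b$. Plan two thirds of $A$ on $I_1$. On $I_2$, plan the last third of $A$, followed by $B$. The value is
\[
2\cdot\frac{X_A}{3}+\frac{X_A}{6}+\Big(\frac{X_A}{3}+\frac b2\Big)\le\frac73-\frac{2b}{3}<1.974 .
\]
The ratio is at least $4\mu/1.974>2\mu+\frac1{40}$.

\emph{Case 2: $b<0.54$.} The adversary releases $D$ and sets $T=14.5\mu$. Then $\alg\ge10NT$. Let $L=X_B+X_D$ and $\bar L=T-0.46$. We have
\[
L\le b+(T-1)\le\bar L,\qquad \bar L\ge14\mu,\qquad X_A\le2T-L .
\]
Plan all of $A$ on $I_1$, which contributes at most $\frac32(2T-L)$.

If $X_B\ge2\mu$, plan on $I_2$ half of $B$, then $D$, then the other half of $B$. Class $D$ starts at $X_B/2\ge\mu$. By symmetry, both classes have average midpoint $L/2$, so they contribute $7L/2$.

If $X_B<2\mu$, start $B$ at time $0$ and $D$ at time $\max\{X_B,\mu\}$. They contribute
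\[
\frac{X_B}{2}+6\Big(\max\{X_B,\mu\}-\frac{X_B}{2}+\frac L2\Big)\le7\mu+3L .
\]
In both situations the value is at most $\frac32(2T-L)+\max\{7L/2,\,7\mu+3L\}$. This expression increases with $L$. Because $\bar L\ge14\mu$, its value at $\bar L$ is $3T+2\bar L=5T-0.92$. The ratio is therefore at least
\[
\frac{10T\mu}{5T-0.92}\ge2\mu\Big(1+\frac{0.184}{T}\Big)=2\mu+\frac{0.368}{14.5}>2\mu+\frac1{40}.\qedhere
\]
\end{proof}

\subsection{A Clairvoyant Non-Preemptive Algorithm}

The quadratic dependence on $\mu$ disappears if the algorithm commits to a simulated schedule.

\begin{lemma}\label{lem:np}
Let $\mu_1,\mu_2\ge1$. Every $\rho$-competitive clairvoyant non-preemptive algorithm for known speeds yields one with speed predictions that is $\rho\mu$-competitive. Both ratios refer to the non-preemptive optimum.
\end{lemma}

\begin{proof}
Simulate the given algorithm on the predicted speeds. When the simulation starts job $j$ on machine $i$, at time $\hat S_j$, append $j$ to a first-in-first-out queue of the real machine $i$. By induction along the queue, $j$ really starts by time $\mu_1\hat S_j$. Indeed, it is queued at $\hat S_j\le\mu_1\hat S_j$, and its predecessor $j'$ completes by
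\[
\mu_1\hat S_{j'}+p_{j'}/s_{ij'}\le\mu_1\big(\hat S_{j'}+p_{j'}/\hs_{ij'}\big)\le\mu_1\hat S_j .
\]
So every real completion time is at most $\mu_1$ times the simulated one. Stretching an optimal schedule by the factor $\mu_2$ makes it feasible for the predicted speeds. Hence $\alg\le\mu_1\rho\mu_2\cdot\opt$.
\end{proof}

A deterministic $3$-competitive algorithm for $R\,|\,r_j\,|\sum w_jC_j$ is given in~\cite{BKL21}. This proves Theorem~\ref{thm:upper}(ii). That algorithm does not run in polynomial time. Greedy WSPT~\cite{GMUX20,LMR23} does, and it gives $7.216\mu$.

\subsection{A Non-Clairvoyant Algorithm}

As in~\cite{LMR23}, we run PF on the predicted speeds (Algorithm~\ref{alg:pf}). Only the analysis changes.

\begin{algorithm}[tb]
\caption{Proportional Fairness}\label{alg:pf}
\begin{algorithmic}
\REQUIRE speed predictions $\{\hs_{ij}\}$
\STATE Whenever $J(t)$ changes, switch to feasible rates maximizing $\sum_{j\in J(t)}w_j\log\big(\sum_i\hs_{ij}y_{ij}\big)$.
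\end{algorithmic}
\end{algorithm}

Let $\Lambda\ge1$. Call a schedule \emph{$\Lambda$-fair} if its rates are piecewise constant, every alive job makes positive progress, and every matching $\mathcal M\subseteq I\times J(t)$ satisfies
\begin{equation}\label{eq:fair}
\sum_{(i,j)\in\mathcal M}\frac{w_js_{ij}}{q_j(t)}\le\Lambda\cdot W(t)\qquad\text{for all }t.
\end{equation}

\begin{theorem}\label{thm:fair}
A $\Lambda$-fair schedule costs at most $\min\{2.64\Lambda,\,2\Lambda+1\}\cdot\opt$. If all $r_j=0$, it costs at most $2\Lambda\cdot\opt$.
\end{theorem}

Fix such a schedule, and let
\[
\flow=\sum_jw_j(C_j-r_j)=\int_0^\infty W(t)\dd t .
\]
Put $\sigma_{ij}=s_{ij}/\Lambda$, and let $y^*$ be an optimal schedule stretched in time by the factor $\Lambda$. With the speeds $\sigma_{ij}$, the schedule $y^*$ completes all jobs and respects the release dates. Its completion times satisfy $\sum_jw_jC_j^*=\Lambda\cdot\opt$.

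For each job $j$, let $\E_j$ denote expectation over a random pair $(i,\tau)$ of a machine and a time, with density $\sigma_{ij}y^*_{ij}(\tau)/p_j$. Almost surely $r_j\le\tau\le C_j^*$. The value $\E_j[\tau]$ is the familiar mean busy time of $j$ in $y^*$; see~\cite{SS02}.

We first bound $\flow$. For PF with exact speeds and simultaneous arrival, the next lemma is the $2$-competitiveness theorem of~\cite{JLZ26}, proved there through concavity of the optimum. We give a direct proof that uses only~\eqref{eq:fair}.

\begin{lemma}\label{lem:flow}
$\flow\le2\Lambda\cdot\opt$.
\end{lemma}

\begin{proof}
By~\eqref{eq:fair} and LP duality for bipartite matching, there are piecewise constant $\beta_i(t),\gamma_j(t)\ge0$ with
\[
\frac{w_j\sigma_{ij}}{q_j(t)}\le\beta_i(t)+\gamma_j(t)\quad\text{for all } i\in I,\ j\in J(t),
\qquad\sum_i\beta_i(t)+\sum_{j\in J(t)}\gamma_j(t)\le W(t).
\]
Since $p_j=\int_{r_j}^{C_j}q_j(t)\dd t$, the first inequality gives
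\begin{equation}\label{eq:size}
\frac{p_j}{\sigma_{ij}}\ge w_j\int_{r_j}^{C_j}\frac{\dd t}{\beta_i(t)+\gamma_j(t)} .
\end{equation}
For $u>0$, read $(1-u/0)_+$ as $0$ and define
\[
\psi_i(u)=\int_0^\infty\Big(1-\frac{u}{\beta_i(t)}\Big)_+\dd t,\qquad
b_i(\tau)=\inf\{u>0:\psi_i(u)\le\tau\}.
\]
The function $\psi_i$ is continuous and non-increasing, so $b_i(\tau)>u$ holds exactly when $\psi_i(u)>\tau$. Hence
\begin{equation}\label{eq:area}
\int_0^\infty b_i(\tau)\dd\tau=\int_0^\infty\psi_i(u)\dd u=\frac12\int_0^\infty\beta_i(t)\dd t .
\end{equation}

Let $u,v>0$ and $\beta,\gamma\ge0$ with $\beta+\gamma>0$. Dividing $\beta+\gamma\le u+v+(\beta-u)_++(\gamma-v)_+$ by $\beta+\gamma$ shows
\[
1\le\frac{u+v}{\beta+\gamma}+\Big(1-\frac u\beta\Big)_++\Big(1-\frac v\gamma\Big)_+ .
\]
Apply this to $\beta_i(t)$ and $\gamma_j(t)$, integrate over $[r_j,C_j)$, and use~\eqref{eq:size}. Letting $u$ decrease to $b_i(\tau)$, we obtain for all $i$, $\tau$ and $v>0$ that
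\begin{equation}\label{eq:job}
w_j(C_j-r_j)\le\big(b_i(\tau)+v\big)\frac{p_j}{\sigma_{ij}}+w_j\tau+w_j\int_{r_j}^{C_j}\Big(1-\frac{v}{\gamma_j(t)}\Big)_+\dd t .
\end{equation}

Let $F_j(\tau)$ be the fraction of $j$ that $y^*$ has processed by time $\tau$. This is the continuous distribution function of $\tau$ under $\E_j$. So $F_j(\tau)$ is uniform on $[0,1]$, and $\int_0^{C_j^*}F_j(\tau)\dd\tau=C_j^*-\E_j[\tau]$. Set $v=w_jF_j(\tau)$ in~\eqref{eq:job} and apply $\E_j$. As $\sum_iy^*_{ij}\le1$, the first term becomes
\[
\sum_i\int_0^{C_j^*}y^*_{ij}(\tau)\big(b_i(\tau)+w_jF_j(\tau)\big)\dd\tau
\le\sum_i\int_0^\infty y^*_{ij}(\tau)b_i(\tau)\dd\tau+w_j\big(C_j^*-\E_j[\tau]\big).
\]
The second term becomes $w_j\E_j[\tau]$. The third is at most $\frac12\int_{r_j}^{C_j}\gamma_j(t)\dd t$, because $w_j\int_0^1(1-w_jf/\gamma)_+\dd f\le\gamma/2$. Summing over all jobs and using $\sum_jy^*_{ij}\le1$ and~\eqref{eq:area} gives
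\[
\flow\le\sum_jw_jC_j^*+\frac12\int_0^\infty\Big(\sum_i\beta_i(t)+\sum_{j\in J(t)}\gamma_j(t)\Big)\dd t\le\Lambda\cdot\opt+\frac12\flow .\qedhere
\]
\end{proof}

Adding $\sum_jw_jr_j\le\opt$ to this bound gives the ratio $3$ for $\Lambda=1$. To do better, we need a second inequality. It says that a job which is unfinished long after $y^*$ has processed it forces a large total flow time. Comparing fair allocations across different times goes back to~\cite{IKM18}; here we leave the weighting of the times free and choose it afterwards.

\begin{lemma}\label{lem:kernel}
Let $g\ge0$ be measurable, $G(c)=\int_0^cg(v)\dd v$ and $\kappa=\int_0^\infty g(v)^2\frac{\dd v}{v}<\infty$. Then
\[
\sum_jw_j\,\E_j\Big[\tau\big(G(C_j/\tau)-G(r_j/\tau)\big)^2\Big]\le\kappa\cdot\flow .
\]
\end{lemma}

\begin{proof}
Let $z_j(\tau)=\sum_i\sigma_{ij}y^*_{ij}(\tau)$. Since $y^*(\tau)$ is a convex combination of matchings, \eqref{eq:fair} implies
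\begin{equation}\label{eq:cross}
\sum_{j\in J(t)}\frac{w_jz_j(\tau)}{q_j(t)}\le W(t)\qquad\text{for all }t,\tau>0 .
\end{equation}
Multiply by $g(t/\tau)^2/\tau$ and integrate over $t$ and $\tau$. For every $t>0$ we have $\int_0^\infty g(t/\tau)^2\frac{\dd\tau}{\tau}=\kappa$, so the right side becomes $\kappa\cdot\flow$. The left side becomes
\[
\sum_jw_j\,\E_j\bigg[p_j\int_{r_j}^{C_j}\frac{g(t/\tau)^2}{\tau\,q_j(t)}\dd t\bigg].
\]
Since $p_j=\int_{r_j}^{C_j}q_j(t)\dd t$, the Cauchy--Schwarz inequality bounds the expression in brackets from below by
\[
\bigg(\int_{r_j}^{C_j}\frac{g(t/\tau)}{\sqrt\tau}\dd t\bigg)^2=\tau\big(G(C_j/\tau)-G(r_j/\tau)\big)^2 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:mix}
$\sum_jw_jC_j\le\frac{67}{45}\Lambda\cdot\opt+0.573\cdot\flow$.
\end{lemma}

\begin{proof}
Let $\lambda=\frac{67}{45}$ and
\[
G(c)=\begin{cases}
0&\text{if }c\le1,\\[2pt]
\frac{25}{56}\sqrt{\frac{14}{45}}\,(c^2-1)&\text{if }1\le c\le\frac95,\\[2pt]
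\sqrt{c-\lambda}&\text{if }c\ge\frac95 .
\end{cases}
\]
At $c=\frac95$, the last two pieces both have value $\sqrt{14/45}$ and slope $\frac12\sqrt{45/14}$. The parabola lies above this common tangent, and the square root lies below it. Hence $G(c)^2\ge c-\lambda$ for all $c\ge0$. For $g=G'$ we get
\[
\kappa=\frac5{18}+\int_{9/5}^\infty\frac{\dd v}{4v(v-\lambda)}=\frac5{18}+\frac{45}{268}\ln\frac{81}{14}<0.573 .
\]
Because $\tau\ge r_j$, we have $G(r_j/\tau)=0$. So the expectation in Lemma~\ref{lem:kernel} is at least $C_j-\lambda\E_j[\tau]\ge C_j-\lambda C_j^*$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fair}]
Lemmas~\ref{lem:flow} and~\ref{lem:mix} bound the cost by $(\frac{67}{45}+1.146)\Lambda\cdot\opt\le2.64\Lambda\cdot\opt$. The other two bounds follow from Lemma~\ref{lem:flow}, since the cost equals $\flow+\sum_jw_jr_j$ and $\sum_jw_jr_j\le\opt$.
\end{proof}

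\begin{proof}[Proof of Theorem~\ref{thm:upper}(i)]
Let $\hat q_j(t)=\sum_i\hs_{ij}y_{ij}(t)$, which is positive for alive jobs in Algorithm~\ref{alg:pf}. First-order optimality in the direction of a matching $\mathcal M$ gives $\sum_{(i,j)\in\mathcal M}w_j\hs_{ij}/\hat q_j(t)\le W(t)$. Since $s_{ij}\le\mu_2\hs_{ij}$ and $\hat q_j(t)\le\mu_1q_j(t)$, the schedule is $\mu$-fair. Apply Theorem~\ref{thm:fair}.
\end{proof}

\section{Algorithms for Speed-Ordered Machines}

Again we start with the lower bound. Jobs that can use only a prefix of the machines appear in~\cite{LMR23}, in a lower bound for Round Robin. Drawing the prefix from a harmonic distribution defeats every algorithm.

\begin{proof}[Proof of Theorem~\ref{thm:ordered}(i)]
In Lemma~\ref{lem:random}, take $\pi_\ell=1/(\ell H_m)$. Let type $\ell$ have speed $1/\ell$ on the machines $1,\dots,\ell$ and speed $0$ on the others. The machines are speed-ordered and $S=1$. Replacing $0$ by a small $\varepsilon>0$ raises $S$ by at most $m\varepsilon$, so we ignore this point. We obtain
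\[
\E[\alg]\ge\frac{n^2}{2},\qquad\E[\opt]\le\frac{nm}{H_m}+\frac{n^2}{4H_m}.
\]
Now divide the size and all speeds of each job $j$ by $p_j$. This changes no completion time in any schedule and makes all sizes equal to $1$. So clairvoyance reveals nothing. By Yao's principle, the ratio is at least $2H_m/(1+4m/n)$, which tends to $2H_m$ as $n\to\infty$.

For the bound in terms of $k$, use the construction on the first $\lceil k/\ln k\rceil$ machines only, with speed $0$ on the rest.
\end{proof}

\subsection{A Non-Clairvoyant Algorithm}

In Algorithm~\ref{alg:rr}, each job takes its proportional share of machine $1$, then of machine $2$, and so on, until its rates sum to $1$ or no machine is left. For unit weights this is the Round Robin rule of~\cite{LMR23}.

\begin{algorithm}[tb]
\caption{Weighted Round Robin for speed-ordered machines}\label{alg:rr}
\begin{algorithmic}
\REQUIRE time $t$, machines in speed order
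\STATE For $j\in J(t)$, set $\omega_j=w_j/W(t)$ and $y_{ij}(t)=\min\{\omega_j,\,(1-(i-1)\omega_j)_+\}$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:rr}
The schedule of Algorithm~\ref{alg:rr} is feasible and $(H_k+1)$-fair. For unit weights it is $H_k$-fair, and it is $1$-fair if in addition the machines are related.
\end{lemma}

\begin{proof}
We have $\sum_jy_{ij}(t)\le\sum_j\omega_j=1$ and $\sum_{i'\le i}y_{i'j}(t)=\min\{i\omega_j,1\}$, so the rates are feasible. By the speed order, $q_j(t)\ge s_{ij}\min\{i\omega_j,1\}$ for every $i$. Thus
\[
\frac{w_js_{ij}}{q_j(t)}\le\max\Big\{\frac{W(t)}{i},\,w_j\Big\}.
\]
A matching has at most $\ell=\min\{m,|J(t)|\}\le k$ edges, with distinct machines and distinct jobs. Summing $W(t)/i+w_j$ over its edges gives at most $(H_k+1)W(t)$.

For unit weights, $W(t)=|J(t)|\ge\ell$. The edge with the $a$-th smallest machine index then contributes at most $\max\{W(t)/a,1\}=W(t)/a$. This sums to at most $H_kW(t)$.

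If the machines are also related, with speeds $s_i$, then $q_j(t)=(s_1+\dots+s_\ell)/W(t)$ for every alive job. The machines of a matching have total speed at most $s_1+\dots+s_\ell$, so~\eqref{eq:fair} holds with $\Lambda=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ordered}(ii) and (iii)]
Combine Lemma~\ref{lem:rr} with Theorem~\ref{thm:fair}.
\end{proof}

\section{Conclusion and Future Directions}

In both speed-oblivious models, the optimal non-clairvoyant ratio on unrelated machines is now known up to an additive constant. We did not determine that constant for online arrival. For exact speeds, the optimal deterministic ratio is not $2$, but we only know that it lies in $[2.025,\,2.64]$. PF cannot go below $2.19$~\cite{JLM25}, so a smaller ratio would need a different algorithm. We also leave open whether Theorem~\ref{thm:lower}(ii) extends to randomized algorithms.

\appendix

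\section{Proportional Fairness for Polytope Scheduling}\label{app:psp}

In polytope scheduling~\cite{IKM18}, the progress vector $q(t)$ must lie in a downward-closed polytope $\mathcal P$, and PF maximizes $\sum_{j\in J(t)}w_j\log q_j$ over $\mathcal P$. Let $z(\tau)\in\mathcal P$ be the progress vector of an optimal schedule, and let $\E_j$ refer to the density $z_j(\tau)/p_j$. First-order optimality gives~\eqref{eq:cross}, which is all that the proof of Lemma~\ref{lem:kernel} uses. So that lemma remains valid.

\begin{theorem}
PF is $3$-competitive for total weighted completion time in polytope scheduling with arbitrary release dates.
\end{theorem}

\begin{proof}
Let $G(c)=c^2/4$ for $c\le2$, and $G(c)=\max\{\sqrt{2c-3},\ \frac14+\sqrt{2c-4}\}$ for $c\ge2$. The first term attains the maximum exactly for $c\le\frac{481}{128}$. For $g=G'$, integrating the three pieces gives
\[
\kappa=\frac12+\frac13\ln\frac{1156}{481}+\frac14\ln\frac{481}{225}<0.99 .
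\]
We claim that
\[
\big(G(c)-G(a)\big)^2\ge2c-a-3\qquad\text{for all }a\in[0,1]\text{ and }c\ge0 .
\]
We may assume that the right side is positive. Let $x=\sqrt{2c-3}$ and $h(a)=a^2/4+\sqrt{x^2-a}$. It suffices to show $h(a)\le G(c)$. Note that $G(c)\ge x$; for $c\le2$ this follows from $c^2/4\ge c-1\ge x$.

If $x\le2$, then $x-\sqrt{x^2-a}\ge a/(2x)\ge a^2/4$, so $h(a)\le x\le G(c)$. If $x>2$, then $h''(a)=\frac12-\frac14(x^2-a)^{-3/2}>0$ on $[0,1]$, so $h(a)\le\max\{h(0),h(1)\}=G(c)$. This proves the claim.

Apply the claim with $c=C_j/\tau$ and $a=r_j/\tau$. Lemma~\ref{lem:kernel} then yields
\[
\sum_jw_j\big(2C_j-r_j-3\E_j[\tau]\big)\le\sum_jw_j(C_j-r_j).
\]
Hence $\alg\le3\sum_jw_j\E_j[\tau]\le3\cdot\opt$.
\end{proof}

\end{document}
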